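\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\mut}{Mut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Gluing maximal green sequences]{Gluing maximal green sequences in finite mutation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mills proved that a connected quiver of finite mutation type has a maximal green sequence unless it comes from a once-punctured closed surface or is of type $\X_7$. We give a shorter proof, by induction on the number of vertices. Maximal green sequences of two complementary subquivers can be glued whenever the corresponding orthant contains only finitely many $g$-vectors. For a triangulated surface we find such an orthant by counting left and right turns along a curve. The same induction, with one small calculation for $\X_6$, replaces the computer search in the exceptional types.
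\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} are governed by mutation of quivers. Keller \cite{Keller} singled out certain sequences of mutations, the maximal green sequences, which compute refined Donaldson--Thomas invariants and yield quantum dilogarithm identities. Mills \cite{Mills} determined which quivers of finite mutation type have such a sequence. We give a new proof of his results, beginning with the one on surfaces.

\begin{theorem}\label{thm:surface}
Let $\Sigma$ be a marked surface that has nonempty boundary or at least two punctures. Then the quiver of every triangulation of $\Sigma$ has a maximal green sequence.
\end{theorem}

Particular triangulations had been treated in \cite{Alim,Bucher,BM}, and type $\mathbb A$ in \cite{BDP,GM}. One triangulation per surface is not enough, because Muller \cite{Muller} showed that mutation can destroy the existence of a maximal green sequence. For an arbitrary triangulation of a closed surface, Mills sorts the punctures by the nesting of monogons, builds three mutation sequences for each layer, and follows the colors of the arcs through them. He then reaches surfaces with boundary through Muller's theorem on subquivers.

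Apart from surface quivers and quivers with at most two vertices, there are eleven finite mutation classes of connected quivers \cite{FeST}. The second result concerns ten of them.

\begin{theorem}\label{thm:exceptional}
Every quiver of mutation type $\E_m$, $\widetilde{\E}_m$ or $\E_m^{(1,1)}$, for $m=6,7,8$, or of mutation type $\X_6$, has a maximal green sequence.
\end{theorem}

The types $\E_m$ are covered by \cite{BDP}. In the other seven classes Mills finds a sequence for each quiver by computer. Fu and Geng \cite{FuGeng} later studied the question for quivers of weighted projective lines. Ladkani \cite{Ladkani} and Seven \cite{Seven} showed that there is no maximal green sequence for once-punctured closed surfaces and for type $\X_7$, respectively. This completes the classification.

\begin{theorem}\label{thm:all}
A connected quiver of finite mutation type has a maximal green sequence if and only if it neither comes from a once-punctured closed surface nor is of mutation type $\X_7$. Hence, in finite mutation type, the existence of a maximal green sequence is invariant under mutation.
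\end{theorem}

Our proofs rest on the Gluing Lemma (Lemma \ref{lem:glue}). Split the vertices into two sets $I$ and $J$, and suppose that only finitely many $g$-vectors are nonpositive on $I$ and nonnegative on $J$. If both induced subquivers have maximal green sequences, then so does the whole quiver. It therefore suffices to find one splitting for each quiver. On a closed surface, $I$ is the set of arcs at a suitable puncture. On a surface with boundary, $I$ is a single arc next to the boundary. No flip has to be computed. Beyond the definitions, Theorem \ref{thm:surface} uses only sign-coherence, its formal consequences, and the formula for $g$-vectors as shear coordinates. The affine and elliptic types also use standard facts on cluster categories. As in \cite{Mills}, we quote the classification \cite{FeST} and the two nonexistence results. Unlike \cite{Mills}, we obtain the sequences recursively and not in closed form.

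Several ingredients have precedents. Producing green mutations from a moving stability condition, or from a path through chambers, is a familiar method \cite{Keller,Alim,Muller,BST}. The closest gluing results are those of Garver and Musiker \cite{GM} and Cao and Li \cite{CaoLi}, where all arrows between the two parts point the same way, and their extension in \cite{BMRYZ}. They concatenate or shuffle the two given sequences, whereas we insert further mutations between them. Studying $g$-vectors one orthant at a time is Aoki's sign decomposition \cite{Aoki}. Summing shear coordinates around a puncture is classical \cite{FG}, and for a closed surface with one puncture this sum confines the $g$-vectors to a half-space \cite{Yurikusa}.

Sections \ref{sec:quivers} and \ref{sec:surfaces} contain the background on quivers and on surfaces. Section \ref{sec:glue} proves the Gluing Lemma. We apply it to surfaces in Section \ref{sec:proof} and to the exceptional quivers in Section \ref{sec:exceptional}.

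\section{Quivers, maximal green sequences and $g$-vectors}\label{sec:quivers}

Quivers are finite and have no loops or $2$-cycles. Let $Q$ have vertices $1,\dots,n$. We write $\mut(Q)$ for its mutation class and $Q_I$ for the subquiver induced on a set $I$ of vertices. Let $\omega$ be the skew-symmetric form on $\R^n$ for which $\omega(e_i,e_j)$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$.

\begin{definition}
The \textbf{framed quiver} $\hat Q$ is obtained by adding a frozen vertex $i'$ and an arrow $i\to i'$ for each $i$. Let $R\in\mut(\hat Q)$. The \textbf{$c$-vector} $c_i\in\Z^n$ of a mutable vertex $i$ of $R$ has as its $j$th entry the signed number of arrows $i\to j'$. The vertex is \textbf{green} if $c_i\ge0$ and \textbf{red} if $c_i\le0$. A \textbf{green sequence} starts at $\hat Q$ and mutates a green vertex at each step. It is \textbf{maximal} if at its end all mutable vertices are red.
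\end{definition}

The first assertion below is the sign-coherence theorem of \cite{DWZ}. The others are deduced from it in \cite[Theorem 1.2, (2.9) and Proposition 4.2]{NZ}.

\begin{theorem}\label{thm:tropical}
Let $R\in\mut(\hat Q)$.
\begin{enumerate}
\item Each mutable vertex of $R$ is green or red.
\item The vectors $c_1,\dots,c_n$ form a basis of $\Z^n$. The dual basis $g_1,\dots,g_n$ for the dot product is contained in a single closed orthant.
\item The signed number of arrows $i\to j$ in $R$ is $\omega(c_i,c_j)$.
\end{enumerate}
As $R$ varies, the $g_i$ run through the $g$-vectors of the cluster variables, which we call the \textbf{$g$-vectors of $Q$}.
\begin{enumerate}
\item[(4)] If $Q'\in\mut(Q)$, then a homeomorphism of $\R^n$ that commutes with positive scalars carries the $g$-vectors of $Q'$ onto those of $Q$.
\end{enumerate}
\end{theorem}

By (3), mutation at a green vertex $k$ acts on the $c$-vectors by
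\begin{equation}\label{eq:mutation}
c_k\mapsto-c_k,\qquad c_i\mapsto c_i+\max\bigl(\omega(c_i,c_k),0\bigr)\,c_k\quad(i\ne k).
\end{equation}
Mutations in different components do not interact, so a quiver has a maximal green sequence exactly when each of its components has one. The families of quivers considered below are closed under reversing all arrows. The conventions for the direction of arrows in our references are therefore immaterial.

\section{Marked surfaces and shear coordinates}\label{sec:surfaces}

We follow \cite{FST}. A \textbf{marked surface} $\Sigma$ is a compact connected oriented surface with a finite nonempty set of marked points that meets every boundary component. Interior marked points are \textbf{punctures}. As usual we omit spheres with at most three punctures, monogons with at most one puncture, and the unpunctured digon and triangle.

Every tagged triangulation has the same quiver as some ideal triangulation, so we work with an ideal triangulation $T$. A self-folded triangle of $T$ has a \textbf{folded side} $\rho$ and an enclosing loop $\pi(\rho)$. Put $\pi(\gamma)=\gamma$ for the arcs that are not folded sides. The quiver $Q_T$ has the arcs as vertices. It has one arrow $\alpha\to\beta$ for each triangle, not self-folded, in which $\pi(\beta)$ follows $\pi(\alpha)$ clockwise, and $2$-cycles are cancelled.

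\begin{lemma}\label{lem:cutting}
Every proper induced subquiver of $Q_T$ is a disjoint union of quivers of triangulated surfaces with nonempty boundary.
\end{lemma}

\begin{proof}
It suffices to delete one vertex $\gamma$. Exchanging a folded side with its loop is an automorphism of $Q_T$, so we may assume that $\gamma$ is not such a loop. Cut $\Sigma$ along $\gamma$ and discard any piece that is an unpunctured triangle. The remaining arcs triangulate the remaining pieces, and the arrows between them are unchanged.
\end{proof}

By a \textbf{curve} we mean a non-closed curve $L$ of a lamination in the sense of \cite{FT}. Each of its two ends lies at an unmarked boundary point or spirals into a puncture. Orient $L$ and put it in minimal position with respect to $T$. The arcs divide $L$ into \textbf{segments}. Each segment cuts off one corner of a triangle, and this corner lies to the left or to the right of $L$.

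\begin{definition}
A crossing of $L$ with an arc is a \textbf{switch} if the corners of the two adjacent segments lie on different sides of $L$. Its sign is $+1$ if the corner passes from left to right, and $-1$ otherwise. Let $s_\gamma=s_\gamma(L)$ be the sum of the signs of the switches on the arc $\gamma$.
\end{definition}

There are finitely many switches, and their signs do not depend on the orientation of $L$. They are the $S$- and $Z$-shaped crossings that define shear coordinates \cite[Definitions 12.2 and 13.1]{FT}. The description of $g$-vectors as shear coordinates thus takes the following form, after interchanging ``left'' and ``right'' if one's sign convention requires it.

\begin{theorem}[{\cite[Proposition 5.2]{Reading}}]\label{thm:shear}
For each $g$-vector $g$ of $Q_T$ there is a curve $L$ with the following properties. If $\gamma$ is not a folded side, then $g_\gamma=s_\gamma(L)$. If $\rho$ is a folded side, then $g_\rho=s_{\pi(\rho)}(L')$, where $L'$ is obtained from $L$ by reversing its spirals at the puncture enclosed by $\pi(\rho)$.
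\end{theorem}

\section{Finite cuts and the Gluing Lemma}\label{sec:glue}

\begin{definition}
A \textbf{cut} of $Q$ is an ordered partition $(I,J)$ of its vertices into two nonempty sets. The cut is \textbf{finite} if the orthant
\[
O_{I,J}=\{x\in\R^n \mid x_i\le0\text{ for }i\in I,\ \ x_j\ge0\text{ for }j\in J\}
\]
contains only finitely many $g$-vectors of $Q$.
\end{definition}

\begin{lemma}\label{lem:sub}
Let $J$ be a set of vertices such that $Q_J$ has a maximal green sequence. Suppose that $R\in\mut(\hat Q)$ has, for each $j\in J$, a vertex $k_j$ with $c$-vector $e_j$. Then a sequence of green mutations of $R$ makes all the $k_j$ red and changes $c$-vectors only in their $J$-coordinates.
\end{lemma}

\begin{proof}
Perform the sequence for $Q_J$, reading $k_j$ for $j$. By \eqref{eq:mutation}, the $c$-vectors of the $k_j$ agree at each step with those computed in $Q_J$, extended by zero. The other $c$-vectors change by multiples of these.
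\end{proof}

\begin{lemma}[Gluing Lemma]\label{lem:glue}
Let $(I,J)$ be a finite cut of $Q$. If $Q_I$ and $Q_J$ have maximal green sequences, then so does $Q$.
\end{lemma}

\begin{proof}
Write $\R^n=\R^I\oplus\R^J$. Choose $u\in\R^I$ and $v\in\R^J$ whose $n$ coordinates are positive and algebraically independent over $\mathbb Q$. For $t>0$ the point $x(t)=v-tu$ lies in the interior of $O_{I,J}$. Say that $R\in\mut(\hat Q)$ \emph{covers} $t$ if $x(t)\cdot c_k>0$ for all $k$. The numbers covered by $R$ form an open interval. If $R$ covers $t$, then $x(t)=\sum_k(x(t)\cdot c_k)\,g_k$ is a positive combination of the $g_k$, so all $g_k$ lie in $O_{I,J}$ by Theorem \ref{thm:tropical}(2). Since the cut is finite and the $g_k$ determine the $c_k$, only finitely many intervals occur.

\emph{Entering the orthant.} Apply Lemma \ref{lem:sub} to $\hat Q$ and the set $I$. Afterwards $c_i$ is nonpositive and supported on $I$ for $i\in I$, and $c_j$ has $J$-part $e_j$ for $j\in J$. This quiver covers all small $t$. Hence, among the quivers that are reached by green sequences and have a nonempty interval, we can choose one, $R$, whose interval has the largest right endpoint $t_0\le\infty$.

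\emph{Crossing the orthant.} Suppose that $t_0<\infty$. Then $x(t_0)\cdot c_k=0$ for some $k$. This product is positive just before $t_0$, so $u\cdot c_k>0$ and $k$ is green. Also $v\cdot c_k=t_0\,u\cdot c_k>0$. If $x(t_0)\cdot c_l=0$ as well, then
\[
(u\cdot c_k)(v\cdot c_l)=(u\cdot c_l)(v\cdot c_k).
\]
Algebraic independence gives $(c_k)_i(c_l)_j=(c_l)_i(c_k)_j$ for all $i\in I$ and $j\in J$. As $c_k$ has nonzero entries in both $I$ and $J$, the vector $c_l$ is a multiple of $c_k$, so $l=k$. Thus $x(t_0)\cdot c_l>0$ for all $l\ne k$. By \eqref{eq:mutation}, $\mu_k(R)$ covers the numbers just above $t_0$, contrary to the choice of $R$. Therefore $t_0=\infty$.

\emph{Leaving the orthant.} Since $R$ covers all large $t$, we have
\[
-u=\sum_k\lambda_kg_k\qquad\text{with}\quad\lambda_k=-u\cdot c_k\ge0 .
\]
Let $K=\{k\mid\lambda_k>0\}$. The $J$-parts of all $g_k$ are nonnegative, so $g_k\in\R^I$ for $k\in K$. These vectors form a basis of $\R^I$, because $u$ lies in no proper rational subspace of $\R^I$. By duality, the $|J|$ vectors $c_l$ with $l\notin K$ lie in $\R^J$. They are nonnegative, since $v\cdot c_l=x(t)\cdot c_l>0$ for large $t$. So they and the $J$-parts of the $g_l$ with $l\notin K$ are dual bases of $\Z^J$, both nonnegative. A nonnegative integer matrix with a nonnegative integer inverse is a permutation matrix. Hence these $c_l$ are the vectors $e_j$ with $j\in J$.

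Now apply Lemma \ref{lem:sub} to $R$ and $J$. The vertices outside $K$ become red. For $k\in K$ the negative number $u\cdot c_k$ does not change, so $k$ is red at the end as well.
\end{proof}

\section{Existence of maximal green sequences for surfaces}\label{sec:proof}

Fix an ideal triangulation $T$ of $\Sigma$. To each $g$-vector $g$ we attach a curve $L$ as in Theorem \ref{thm:shear}, and with it the numbers $s_\gamma$. Let $m_P(\gamma)\in\{0,1,2\}$ be the number of ends of the arc $\gamma$ at the puncture $P$.

\begin{lemma}\label{lem:switch}
The following bounds hold.
\begin{enumerate}
\item $\bigl|\sum_\gamma s_\gamma\bigr|\le1$.
\item $\bigl|\sum_\gamma m_P(\gamma)s_\gamma\bigr|\le2$ for every puncture $P$.
\item $|s_\rho|\le2$ and $|g_\rho-s_{\pi(\rho)}|\le4$ for every folded side $\rho$.
\end{enumerate}
Consequently, a cut $(I,J)$ of $Q_T$ is finite provided that the $s_\gamma$ with $\gamma\in I$ are bounded below as $g$ ranges over the $g$-vectors in $O_{I,J}$.
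\end{lemma}

\begin{proof}
The signs of the switches alternate along $L$, which gives (1). The switches divide $L$ into \emph{runs}. All corners in one run are at the same marked point, and the two runs that meet at a switch on $\gamma$ turn around the two ends of $\gamma$. So the sum in (2) is obtained by adding, for each run around $P$, the signs of the switches that bound it. A run between two switches contributes $0$. The first and the last run each contribute $0$ or $\pm1$. This gives (2).

The first bound in (3) is (2) for the puncture enclosed by $\pi(\rho)$. Reversing the spirals there alters at most two end pieces of $L$, both inside $\pi(\rho)$. It therefore affects the contributions of at most two crossings with $\pi(\rho)$, which gives the second bound.

For the last statement let $g\in O_{I,J}$. An arc $\gamma\in J$ is a folded side or has $s_\gamma=g_\gamma\ge0$, so $s_\gamma\ge-2$. Thus all $s_\gamma$ are bounded below. By (1) they are bounded, and by (3) so is the integer vector $g$.
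\end{proof}

\begin{lemma}\label{lem:closed}
If $\Sigma$ is closed and has at least two punctures, then $Q_T$ has a finite cut.
\end{lemma}

\begin{proof}
Some arc joins two distinct punctures. In a triangle containing it, some puncture $P$ occupies exactly one of the three corners, and the opposite side is not incident to $P$. So we obtain a cut by taking for $I$ the set of arcs incident to $P$. Let $g\in O_{I,J}$. An arc $\gamma\in I$ is a folded side or has $s_\gamma=g_\gamma\le0$, so $s_\gamma\le2$. By Lemma \ref{lem:switch}(2) these $s_\gamma$ are also bounded below.
\end{proof}

\begin{lemma}\label{lem:boundary}
If $\Sigma$ has nonempty boundary and $T$ has at least two arcs, then $Q_T$ has a finite cut.
\end{lemma}

\begin{proof}
It suffices to find an arc $\alpha$ with $s_\alpha\ge-2$ for all curves, and to take $I=\{\alpha\}$. Let $\Delta$ be a triangle with a side on the boundary. It is not self-folded, and one or two of its sides are arcs. At most two segments of a curve end on the boundary. So if only one side of $\Delta$ is an arc, it is crossed at most twice and can serve as $\alpha$.

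Otherwise call the two arcs $\alpha$ and $\beta$, in such a way that a segment in $\Delta$ running from $\beta$ to $\alpha$ has its corner on the left. When such a segment arrives at $\alpha$, the crossing contributes $0$ or $+1$. All but at most two crossings with $\alpha$ are of this kind for a suitable orientation of the curve. Hence $s_\alpha\ge-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
We use induction on the number of arcs, the case of one arc being trivial. By Lemmas \ref{lem:closed} and \ref{lem:boundary}, $Q_T$ has a finite cut. By Lemma \ref{lem:cutting} and induction, both parts have maximal green sequences. The Gluing Lemma now gives one for $Q_T$.
\end{proof}

\section{The exceptional mutation classes}\label{sec:exceptional}

We find finite cuts in the nine classes of type $\E$, and we treat $\X_6$ directly.

Let $\cH$ be the category of complex representations of an acyclic quiver of type $\widetilde\E_m$, or the category of coherent sheaves on a weighted projective line with weights $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. Put $\cD=\cD^b(\cH)$, and let $\cC=\cD/\tau^{-1}[1]$ be the cluster category. It has a cluster structure \cite{BMR,BKL}. Let $T=T_1\oplus\dots\oplus T_n$ now denote a basic cluster-tilting object, and let $Q$ be the quiver of $\End_\cC(T)$. By \cite[Sections 2 and 5]{DK} and \cite[Proposition 4.2]{NZ}, every $g$-vector of $Q$ is the \textbf{index} of an indecomposable rigid object $X$. This means that it equals $[V^0]-[V^1]$, in the basis of the $[T_i]$, for a triangle
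\begin{equation}\label{eq:triangle}
X[-1]\longrightarrow V^1\longrightarrow V^0\longrightarrow X
\end{equation}
in which $V^0,V^1\in\add T$ have no common summand. Since $T$ is rigid, every map $T_i\to X$ factors through $V^0$, and every map $X[-1]\to T_i$ factors through $V^1$.

\subsection{Finite and affine types}

\begin{lemma}\label{lem:affine}
Every quiver of mutation type $\E_m$ or $\widetilde\E_m$ has a finite cut.
\end{lemma}

\begin{proof}
In type $\E_m$ there are finitely many cluster variables \cite{FZ2}, so every cut is finite. For an acyclic quiver of type $\widetilde\E_m$, take $T$ to be the path algebra. All but $n$ of the $g$-vectors are then images of positive real roots under one linear isomorphism. These roots lie within bounded distance of the ray spanned by the null root. So there is a unit vector $\xi$ such that $g/\|g\|\to\xi$ along every sequence of distinct $g$-vectors. By Theorem \ref{thm:tropical}(4), every quiver in the mutation class has such a vector $\xi$. Choose $k$ with $\xi_k\ne0$. Take $I=\{k\}$ if $\xi_k>0$, and $J=\{k\}$ if $\xi_k<0$. The closed set $O_{I,J}$ misses $\xi$, so the cut is finite.
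\end{proof}

\subsection{Elliptic types}

Every quiver $Q$ of mutation type $\E_m^{(1,1)}$ arises as above from a tilting sheaf $T$ on one of the three weighted projective lines \cite[Theorem 1.1]{BG}. Here $n=m+2\ge8$. Write $\hom$ for $\dim\Hom_\cD$ and $\langle-,-\rangle$ for the Euler form on $K_0(\cD)\otimes\R$. Put $Z(E)=(-\deg E,\rk E)\in\R^2$, so that $Z(\tau E)=Z(E)$. We use the following standard facts; see \cite{GL,LM,Meltzer} and the summary in \cite[Section 2]{BG}.

\begin{enumerate}
\item[(a)] The indecomposable rigid objects of $\cC$ are the exceptional sheaves. Such a sheaf $X$ satisfies $\langle X,X\rangle=1$ and is determined by its class. Only finitely many have a given slope.
\item[(b)] The Euler form is nondegenerate, and $\langle h,h\rangle\ge0$ for all $h$. The vectors with $\langle h,h\rangle=0$ form a plane. For $h$ in this plane, $\langle E,h\rangle=-\langle h,E\rangle$ is a linear function of $Z(E)$.
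\item[(c)] Each indecomposable $E\in\cD$ has a phase $\phi(E)\in\R$ such that $Z(E)\ne0$ has argument $\pi\phi(E)$. Sheaves have phases in $(0,1]$, and $\phi(E[1])=\phi(E)+1$. If $E,E'$ are indecomposable and $\hom(E,E')\ne0$, then $0\le\phi(E')-\phi(E)\le1$.
\item[(d)] The classes of the $T_i$ form a basis of $K_0(\cD)$. The $T_i$ can be numbered with nondecreasing phases and with $\hom(T_j,T_i)=0$ for $i<j$.
\end{enumerate}

Extend the numbering in (d) to all $i\in\Z$ by $T_{i+n}=\tau^{-1}T_i[1]$, and read the vertices of $Q$ modulo $n$. Put $z_i=Z(T_i)$ and $\phi_i=\phi(T_i)$. For all $i\in\Z$ we have
\[
z_{i+n}=-z_i,\qquad\phi_{i+n}=\phi_i+1,\qquad\phi_i\le\phi_{i+1},\qquad\hom(T_{i+1},T_i)=0 .
\]

\begin{lemma}\label{lem:functional}
Let $k\in\Z$.
\begin{enumerate}
\item If the cut with $J=\{k\}$ is not finite, then some linear $f\colon\R^2\to\R$ satisfies
\[
f(z_k)=1,\qquad f(z_{k+1})\le0,\qquad f(z_{k-1})\le\hom(T_{k-1},T_k).
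\]
\item If the cut with $I=\{k\}$ is not finite, then some linear $f\colon\R^2\to\R$ satisfies
\[
f(z_k)=1,\qquad f(z_{k-1})\le0,\qquad f(z_{k+1})\le\hom(T_k,T_{k+1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are infinitely many $X$ with $V^0\in\add T_k$ in \eqref{eq:triangle}. By (a), all but finitely many of them lift to objects $X\in\cD$ with $\phi_k<\phi(X)<\phi_k+1$. Every map $T_i\to X$ in $\cD$ factors through a sum of lifts $T_{k+rn}$ of $T_k$. By (c), the only one of these that can map nontrivially to $X$ is $T_k$. Also by (c), $\hom(T_k,X)=\langle T_k,X\rangle$, and for $|i-k|\le n$ we have $\hom(T_i,X[r])=0$ unless $|r|\le1$. Therefore
\[
\langle T_i,X\rangle\le\hom(T_i,X)\le\hom(T_i,T_k)\,\langle T_k,X\rangle\qquad(|i-k|\le n).
\]
By (a) the classes $[X]$ are unbounded, and a sequence of the vectors $[X]/\|[X]\|$ converges to some $h\ne0$ with $\langle h,h\rangle=0$. By (b), $\langle E,h\rangle=f(Z(E))$ for a nonzero linear $f$. In the limit,
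\[
f(z_i)\le\hom(T_i,T_k)\,f(z_k)\qquad(|i-k|\le n).
\]
These $z_i$ span $\R^2$ and occur in opposite pairs, so some $f(z_i)$ is positive. Hence $f(z_k)>0$. Rescale $f$ and take $i=k\pm1$.

(2) Now $V^1\in\add T_k$. Lift $X[-1]$ to $Y\in\cD$ with $\phi_k-1<\phi(Y)<\phi_k$. The same argument, applied to maps $Y\to T_i$, gives $\langle Y,T_i\rangle\le\hom(T_k,T_i)\,\langle Y,T_k\rangle$ for $|i-k|\le n$. We pass to the limit as before.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Every quiver of mutation type $\E_m^{(1,1)}$ has a finite cut.
\end{lemma}

\begin{proof}
Suppose that no cut is finite. By Lemma \ref{lem:functional}(1), $z_{i+1}$ is never a positive multiple of $z_i$, so the phases $\phi_i$ increase strictly. As $n\ge4$, any four consecutive $z_i$ then lie in an open half-plane.

The three vectors $[T_{k+1}]-[T_k]$ with $k=1,2,3$ are linearly independent. By (b), one of them, say $d$, satisfies $0<\langle d,d\rangle=2-\hom(T_k,T_{k+1})$. Fix this $k$, so that $\hom(T_k,T_{k+1})\le1$. Write
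\[
z_k=a\,z_{k-1}+b\,z_{k+1},\qquad z_{k+1}=a'z_k+b'z_{k+2},\qquad a,b,a',b'>0 .
\]
Applying the function of Lemma \ref{lem:functional}(2) for $k$ to the first equation gives $b\ge1$. Applying that of Lemma \ref{lem:functional}(1) for $k+1$ to the second gives $a'\ge1$. The sum of the two equations is
\[
0=a\,z_{k-1}+(a'-1)z_k+(b-1)z_{k+1}+b'z_{k+2},
\]
which is impossible in an open half-plane.
\end{proof}

\subsection{Type $\X_6$}

By \cite[Section 2]{DO}, this class consists of five quivers up to isomorphism. One of them is the quiver $W$ with arrows
\[
5\to1\rightrightarrows2\to5,\qquad5\to3\rightrightarrows4\to5,\qquad6\to5 .
\]
We use the Rotation Lemma \cite[Theorem 3]{BHIT}: if $(k_1,\dots,k_l)$ is a maximal green sequence for $Q$, then $\mu_{k_1}(Q)$ has one that begins with $(k_2,\dots,k_l)$.

\begin{lemma}\label{lem:x6}
Every quiver of mutation type $\X_6$ has a maximal green sequence.
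\end{lemma}

\begin{proof}
The following table, computed from \eqref{eq:mutation}, shows that $(6,5,1,3,2,4,1,3,5,1,3)$ is a maximal green sequence for $W$. We abbreviate $e_2+e_5$ to $e_{25}$, and so on.
\[
\begin{array}{c|rrrrrr}
\text{after mutating}&c_1&c_2&c_3&c_4&c_5&c_6\\ \hline
6,5&e_1&e_{25}&e_3&e_{45}&-e_5&-e_6\\
1,3&-e_1&e_{235}&-e_3&e_{145}&-e_5&-e_6\\
2,4&e_{45}&-e_{235}&e_{25}&-e_{145}&-e_5&-e_6\\
1,3&-e_{45}&-e_3&-e_{25}&-e_1&e_{245}&-e_6\\
5&e_2&-e_3&e_4&-e_1&-e_{245}&-e_6\\
1,3&-e_2&-e_3&-e_4&-e_1&-e_5&-e_6
\end{array}
\]
The green sequence $(5,6,5)$ produces the first row with $c_5$ and $c_6$ exchanged, so it also extends to a maximal one. By the Rotation Lemma, each of
\[
W,\qquad\mu_6W,\qquad\mu_5W,\qquad\mu_5\mu_6W,\qquad\mu_6\mu_5W
\]
has a maximal green sequence. It remains to see that these are pairwise nonisomorphic. Only the first two have double arrows, and of those only $W$ has a source. The third and fourth each have a unique vertex of degree five, with three and two outgoing arrows respectively. In the fifth all degrees equal three.
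\end{proof}

\subsection{The classification}

Call a quiver \textbf{excluded} if it comes from a once-punctured closed surface or is of mutation type $\X_7$. An excluded quiver is never a proper induced subquiver of a connected quiver of finite mutation type. This follows from \cite[Corollary 3.3]{FeT} for closed surfaces and from \cite[Theorem 13]{DO} for $\X_7$.

\begin{proof}[Proof of Theorems \ref{thm:exceptional} and \ref{thm:all}]
Let $Q$ be connected, of finite mutation type, and not excluded. We show by induction on $n$ that $Q$ has a maximal green sequence. If $n\le2$, mutate a source and then the other vertex, if there is one. If $n\ge3$, then by \cite{FeST} either $Q$ comes from a surface or it belongs to one of the classes in Theorem \ref{thm:exceptional}. Theorem \ref{thm:surface} settles the surfaces, and Lemma \ref{lem:x6} settles type $\X_6$. In the other nine classes $Q$ has a finite cut $(I,J)$, by Lemmas \ref{lem:affine} and \ref{lem:elliptic}. The components of $Q_I$ and $Q_J$ are of finite mutation type and are not excluded. By induction they have maximal green sequences, and by the Gluing Lemma so does $Q$.

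Excluded quivers have no maximal green sequence \cite{Ladkani,Seven}. They form a union of mutation classes, so invariance under mutation follows, one component at a time.
\end{proof}

\end{document}
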